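\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On approximate decomposability of multifold MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-fold MDS code is a set of $q$-ary words of length $n$ that meets each
axis-parallel line in $t$ points. For $q=2t$, Krotov proved that a code with
disconnected adjacency graph is a repetition-free sum of shorter codes. We prove a
stability form of this theorem with constants independent of $n$ and $q$: if the
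graph has algebraic connectivity $\lambda$, then the code is within relative
distance $4\lambda/t$ of such a sum. Higher Laplacian eigenvalues control the
distance to sums with more summands. The theorem extends to all $t$ and $q$, with
an additional term of order $n(q-2t)/q$ when $t<q/2$. Examples show that the
dependence on the eigenvalue, the dependence on the number of summands, and the
additional term are each optimal up to an absolute constant.

Keywords: multifold MDS codes, frequency hypercubes, decomposability,
algebraic connectivity, stability

MSC: 05B15, 05C50, 94B25
\end{abstract}

\section{Introduction}

Let $\Sigma$ be an alphabet of size $q$. We study $t$-fold MDS codes, that is, sets
$S\subset\Sigma^n$ having $t$ points on each axis-parallel line. Krotov
\cite[Theorem~4.1, Corollary~4.2, Remark~4.3]{Kro} proved that for $q=2t$ the
adjacency graph of $S$ has exactly $2^{k-1}$ connected components, where $k$ is the
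largest number of summands in a representation of the characteristic function of $S$
as a modulo $2$ sum of functions of disjoint sets of variables. We show that a
sparse cut in the graph already forces the code to be close to such a sum.

More precisely, let $\lambda_1\le\lambda_2\le\cdots$ be the Laplacian eigenvalues of
the graph, and let $\delta_k$ be the fraction of $\Sigma^n$ on which $S$ must be
changed to become a sum of $k$ shorter codes. For $q=2t$ and $2\le k\le n$ we prove
\begin{equation}\label{eq:intro}
\frac{t\,\delta_k}{4(k-1)}\ \le\ \lambda_{2^{k-2}+1}\ \le\ \lambda_{2^{k-1}}\ \le\ 4nt\,\delta_k .
\end{equation}
The theorem of \cite{Kro} says that these four quantities vanish simultaneously. The
main point is that the first inequality involves no loss in $n$. For example, suppose
that the graph of a double-MDS-code ($q=4$, $t=2$) can be cut into equal halves by
deleting $\eps|S|$ edges. Then, whatever the length, the code differs from a
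decomposable double-MDS-code on at most an $8\eps$ fraction of the space.

We also remove the restriction $q=2t$. For all $t$ and $q$,
\begin{equation}\label{eq:intro2}
\delta_k\ \le\ 4(k-1)\,\frac{2\lambda_{2^{k-2}+1}+n\max\{q-2t,0\}}{q}.
\end{equation}
The last term in the numerator is necessary: for each rational ratio
$t/q\in[\frac13,\frac12)$ there are disconnected codes whose distance from every
repetition-free sum is at least a constant times $\min\{1,n(q-2t)/q\}$.

The theorem of \cite{Kro} was designed as a reducibility test for $n$-quasigroups of
order $4$. These were later characterized completely by Krotov and Potapov
\cite{KP4}. The characterization does not cover multifold codes, which need not
split into ordinary MDS codes \cite{KPsplit}; already in length $4$, only $50$ of the
$8895$ classes of double-MDS-codes split \cite{SWLK}. The closest later result is
due to Krotov and Bespalov \cite{KB}, who carried the equivalence of disconnectedness
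and decomposability over to Doob graphs. As in \cite{Kro}, the code there has
density $1/2$ and the graph must be exactly disconnected. On the spectral side, the
local-to-global theorem of Alev and Lau \cite{AL} bounds $\lambda_2$ from below by
the algebraic connectivity of the worst two-dimensional section of $S$. This is
effective for $t>q/2$, but gives nothing once a single section is disconnected.
We know of no earlier bound of the form (\ref{eq:intro}) or (\ref{eq:intro2}).

The proof in \cite{Kro} moves a component through the space one direction at a
time, using the exact list of two-dimensional configurations. Our argument treats
all directions at once. To a function on $S$ we attach a polynomial that maps the
unit disc into itself. Its derivative at $1$ is given by the Laplacian, and its value
at $0$ measures the correlation of the code with products of two functions of
complementary sets of variables. The Schwarz lemma relates the two numbers.

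Section~\ref{s:def} fixes the notation, and Section~\ref{s:pre} contains the
polynomial argument. The main theorem is proved in Section~\ref{s:main}.
In Section~\ref{s:cut} we show that one small set with few outgoing edges is enough
to force many summands. Section~\ref{s:ex} is devoted to sharpness and ends with two
questions that we leave open. The Appendix contains two lemmas on functions whose
arguments are almost separable.

\section{Notation and definitions}\label{s:def}

Throughout, $|\Sigma|=q$, $1\le t<q$, $n\ge2$, and $[n]\triangleq\{1,\ldots,n\}$.
For $A\subseteq[n]$ we put $A^c\triangleq[n]\setminus A$ and write $\bar x_A$ for the
subword of $\bar x\in\Sigma^n$ in the positions from $A$. A \emph{bipartition} is an
unordered pair $\{A,A^c\}$ of nonempty sets. An \emph{$i$-line} is obtained by fixing
all coordinates except the $i$th. A set of words of a given length is a
\emph{$t$-fold MDS code} if it has exactly $t$ points on every line.

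The \emph{adjacency graph} $G(S)$ joins two words of $S$ at Hamming distance $1$.
Let $L$ be its Laplacian, $(Lu)(\bar x)=\sum_{\bar y\sim\bar x}(u(\bar x)-u(\bar y))$,
with eigenvalues $0=\lambda_1\le\lambda_2\le\cdots\le\lambda_{|S|}$. Thus
$\lambda_m=0$ if and only if $G(S)$ has at least $m$ components. For $X\subseteq S$,
let $e(X)$ be the number of edges between $X$ and $S\setminus X$. As for every graph,
\begin{equation}\label{eq:cut}
e(X)\ \ge\ \lambda_2\,|X|\,|S\setminus X|/|S| .
\end{equation}
For a $t$-fold MDS code we put
\[
\eps_m\triangleq\frac{2\lambda_m+n\max\{q-2t,0\}}{q};
\]
in particular, $\eps_m=\lambda_m/t$ if $q=2t$.

A set $D\subset\Sigma^n$ is called a \emph{$k$-sum} if its characteristic function is
\begin{equation}\label{eq:sum}
\chi_D(\bar x)=\chi_{S_1}(\bar x_{K_1})\oplus\cdots\oplus\chi_{S_k}(\bar x_{K_k})\oplus\sigma_0 ,
\end{equation}
where $K_1,\ldots,K_k$ are nonempty blocks partitioning $[n]$, the sets $S_j$ are
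$t$-fold MDS codes, and $\sigma_0\in\{0,1\}$. If $q=2t$, then a $k$-sum is itself a
$t$-fold MDS code. For $k\in[n]$ define
\[
\delta_k=\delta_k(S)\triangleq\min\{\,|S\mathbin{\triangle}D|/q^n : D\text{ is a $k$-sum}\,\}.
\]
Since $\sigma_0$ can be flipped, $\delta_k\le1/2$.

For functions on $\Sigma^n$, the symbol $\E$ denotes the mean value,
$\langle u,v\rangle\triangleq\E[uv]$, and $\|u\|^2\triangleq\langle u,u\rangle$.
Functions on $S$ are extended by zero to $\Sigma^n$. Let $E_i$ be the operator of
averaging over the $i$-lines. These operators are commuting orthogonal projections,
so the functions
\[
u_A\triangleq\prod_{i\in A}(I-E_i)\prod_{i\notin A}E_i\;u,\qquad A\subseteq[n],
\]
are mutually orthogonal and sum to $u$ (the Hoeffding, or Efron--Stein,
decomposition \cite{ES}). The function $u_A$ depends only on $\bar x_A$, we have
$u_\emptyset=\E u$, and
\begin{equation}\label{eq:level}
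\sum_A|A|\,\|u_A\|^2=n\|u\|^2-\sum_{i=1}^n\|E_iu\|^2,\qquad
\sum_A\|u_A\|\,\|u_{A^c}\|\le\|u\|^2 .
\end{equation}
A function $w$ is \emph{balanced} if $E_iw=0$ for every $i$. The \emph{sign function}
of a set $S$ is $2\chi_S-1$; it is balanced exactly when $S$ is a $q/2$-fold MDS code.

Let $f:\Sigma^n\to\{\pm1\}$ and let $\{A,A^c\}$ be a bipartition. Arrange the values
of $q^{-n/2}f$ in a matrix with rows indexed by $\bar x_A$ and columns by
$\bar x_{A^c}$. Its largest singular value is
\[
\rho_A=\rho_{A^c}\triangleq\max\{\,\E[f(\bar x)g(\bar x_A)h(\bar x_{A^c})] : \|g\|=\|h\|=1\,\}.
\]
The squares of all the singular values sum to $1$. Hence $\rho_A\le1$, and the second
singular value is at most $1/\sqrt2$. For a code, $\rho_A$ refers to its sign function.

\section{Preliminary statements}\label{s:pre}

In this section $S\subset\Sigma^n$ is a $t$-fold MDS code with sign function $f$.

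\begin{proposition}\label{p:lap}
For every real function $u$ on $S$,
\[
\langle Lu,u\rangle=nt\|u\|^2-q\sum_{i=1}^n\|E_iu\|^2 .
\]
\end{proposition}
\begin{proof}
For $\bar x\in S$, the neighbours on the $i$-line through $\bar x$ contribute
$t\,u(\bar x)-q\,(E_iu)(\bar x)$ to $(Lu)(\bar x)$. It remains to use
$\langle E_iu,u\rangle=\|E_iu\|^2$.
\end{proof}

The next fact is a classical boundary form of the Schwarz lemma, going back to Julia;
see, e.g., \cite{Oss}. We include the short proof.

\begin{proposition}\label{p:schwarz}
Let $\theta$ be a real polynomial such that $\theta(1)=1$ and $|\theta(z)|\le1$ for
all complex $z$ with $|z|=1$. Then $\theta'(1)\ge0$ and
$\theta(0)\ge\frac{1-\theta'(1)}{1+\theta'(1)}$.
\end{proposition}
\begin{proof}
We may assume that $\theta$ is not constant. By the maximum principle it maps the
open unit disc into itself. With $a=\theta(0)$, so does $(\theta-a)/(1-a\theta)$,
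which vanishes at $0$. For $0<r<1$ the Schwarz lemma gives
$\theta(r)\le(r+a)/(1+ra)$, that is,
\[
\frac{1-\theta(r)}{1-r}\ge\frac{1-a}{1+ra}.
\]
Hence $\theta'(1)\ge(1-a)/(1+a)>0$. Solving for $a$ gives the claim.
\end{proof}

The following inequality is the basis of the paper.

\begin{proposition}\label{p:key}
Let $w:\Sigma^n\to[-1,1]$ be balanced, and let $u$ be a real function with $\|u\|=1$
and $wu=u$. Put $\kappa\triangleq n-2\sum_i\|E_iu\|^2$. Then\\
{\rm(a)} $\E[w\,u_Au_B]=0$ unless $A\cup B=[n]$;\\
{\rm(b)} $\kappa\ge0$ and
$\displaystyle\sum_{A\subseteq[n]}\E[w\,u_Au_{A^c}]\ge\frac{1-\kappa}{1+\kappa}$.
\end{proposition}
\begin{proof}
(a) If $i\notin A\cup B$, then $u_Au_B$ is constant on each $i$-line, while $w$ sums
to zero on it.

(b) If $A\cup B=[n]$, then $|A|+|B|-n=|A\cap B|\ge0$. So, by (a),
\[
\theta(z)\triangleq\sum_{A,B}\E[w\,u_Au_B]\,z^{|A|+|B|-n}
=z^{-n}\,\E\Big[w\Big(\sum_Az^{|A|}u_A\Big)^2\Big]
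\]
is a polynomial, and $\theta(0)=\sum_A\E[w\,u_Au_{A^c}]$. For $|z|=1$,
orthogonality gives
\[
|\theta(z)|\le\E\Big|\sum_Az^{|A|}u_A\Big|^2=\sum_A\|u_A\|^2=1 .
\]
From $wu=u$ we get $\theta(1)=1$ and, by (\ref{eq:level}),
\[
\theta'(1)=2\sum_A|A|\,\E[wu\,u_A]-n=2\sum_A|A|\,\|u_A\|^2-n=\kappa .
\]
Now apply Proposition~\ref{p:schwarz}.
\end{proof}

\begin{proposition}\label{p:code}
Let $u$ be a real function on $S$ with $\E u=0$, $\|u\|=1$, and
$\langle Lu,u\rangle\le\lambda_m$. If $\eps_m<1$, then
\[
\sum_{A\ne\emptyset,[n]}\E[f\,u_Au_{A^c}]\ge\frac{1-\eps_m}{1+\eps_m}.
\]
\end{proposition}
\begin{proof}
Denote the sum by $T$. Note that $u_\emptyset=0$ and that $\E[u_Au_{A^c}]=0$ for all
$A$. It is enough to prove the bound for $cT$ with some $c\in(0,1]$.

\emph{Case $2t\le q$.} The function $w=(q\chi_S-t)/(q-t)$ is balanced, takes values in
$[-1,1]$, and equals $1$ on $S$. It has the form $cf+\mathrm{const}$ with
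$c=q/(2q-2t)\le1$. By Proposition~\ref{p:lap},
\[
n-2\sum_i\|E_iu\|^2=\frac{2\langle Lu,u\rangle+n(q-2t)}{q}\le\eps_m ,
\]
and Proposition~\ref{p:key}(b) gives the bound for $cT$.

\emph{Case $2t>q$.} We thin the code to density $1/2$ over the larger alphabet
$\Sigma\times\Z_{2t}$. For $\bar y\in\Z_{2t}^n$, let $\zeta(\bar y)=1$ if
$y_1+\cdots+y_n\in\{0,\ldots,q-1\}$, and $\zeta(\bar y)=0$ otherwise. The mean of
$\zeta$ on each line is $r\triangleq q/(2t)<1$. Put
\[
w(\bar x,\bar y)=2\chi_S(\bar x)\zeta(\bar y)-1,\qquad
v(\bar x,\bar y)=r^{-1/2}u(\bar x)\zeta(\bar y).
\]
Then $w$ is balanced, $|w|=1$, $\|v\|=1$, and $wv=v$. Moreover,
$E_iv=r^{1/2}E_iu$ for each $i$, and therefore $v_A=r^{1/2}u_A$ for $A\ne[n]$.
By Proposition~\ref{p:lap},
$n-2\sum_i\|E_iv\|^2=\langle Lu,u\rangle/t\le\eps_m$. The mean of $w$ over $\bar y$
is $rf+\mathrm{const}$, so $\sum_A\E[w\,v_Av_{A^c}]=r^2T$.
Proposition~\ref{p:key}(b) gives the bound for $r^2T$.
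\end{proof}

\begin{proposition}\label{p:many}
If $2\le m\le|S|$ and $\eps_m\le1/6$, then at least $m-1$ bipartitions $\{A,A^c\}$
satisfy $\rho_A\ge\frac{1-\eps_m}{1+\eps_m}$.
\end{proposition}
\begin{proof}
Put $s=(1-\eps_m)/(1+\eps_m)$; then $s\ge5/7>1/\sqrt2$. Call a bipartition good if
$\rho_A\ge s$, and suppose that at most $m-2$ are good. Take an orthogonal eigenbasis
of $L$ whose first vector is constant on $S$, and let $U$ be the span of the vectors
belonging to $\lambda_2,\ldots,\lambda_m$. Proposition~\ref{p:code} applies to every
unit vector of $U$.

For each good bipartition choose a side $A$ and a singular vector $g^A(\bar x_A)$
belonging to $\rho_A$. Since $\dim U=m-1$, some unit vector $u\in U$ satisfies all the
conditions $\langle u_A,g^A\rangle=0$. For a good bipartition, only the singular
values after the first can then contribute to $\E[f\,u_Au_{A^c}]$. Consequently,
\[
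\E[f\,u_Au_{A^c}]\le s'\,\|u_A\|\,\|u_{A^c}\|\qquad\text{for all }A\ne\emptyset,[n],
\]
where $s'<s$ is the maximum of $1/\sqrt2$ and the values $\rho_A$ of the bipartitions
that are not good. By (\ref{eq:level}), the sum over $A$ is at most $s'$, which
contradicts Proposition~\ref{p:code}.
\end{proof}

\section{Approximate decomposition of $t$-fold MDS codes}\label{s:main}

\begin{theorem}\label{th:main}
Let $S\subset\Sigma^n$ be a $t$-fold MDS code, and let $2\le k\le n$.\\
{\rm(a)} $\delta_k\le4(k-1)\,\eps_{2^{k-2}+1}$; that is, {\rm(\ref{eq:intro2})} holds.\\
{\rm(b)} If $q=2t$, then $\lambda_{2^{k-1}}\le4nt\,\delta_k$; hence
{\rm(\ref{eq:intro})} holds.\\
{\rm(c)} If $|S|>2^{n-1}$, then $\eps_{2^{n-1}+1}>1/6$.
\end{theorem}
\begin{proof}
The eigenvalues in (a) and (b) exist because $|S|=tq^{n-1}\ge2^{n-1}$.

(a) Put $\eps=\eps_{2^{k-2}+1}$. If $\eps>1/6$, the claim follows from
$\delta_k\le1/2$. Otherwise, Proposition~\ref{p:many} provides $2^{k-2}$ bipartitions
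with $\rho_A\ge1-2\eps$. By Lemma~\ref{l:split} of the Appendix, there are a
partition $\{K_1,\ldots,K_k\}$ and a word $\bar y$ such that the sign function $f$ of
$S$ differs from
\[
f(\bar y)^{k-1}\prod_{j=1}^kf(\bar x_{K_j},\bar y_{K_j^c})
\]
on at most a $4(k-1)\eps$ fraction of the words $\bar x$. Fixing some coordinates in
a $t$-fold MDS code gives a $t$-fold MDS code. So the displayed function is the sign
function of a $k$-sum.

(b) Let $D$ be a $k$-sum (\ref{eq:sum}) nearest to $S$. Divide $\Sigma^n$ into the cells
\[
Q_{\bar c}\triangleq\{\bar x:\chi_{S_j}(\bar x_{K_j})=c_j\text{ for all }j\},
\qquad\bar c\in\{0,1\}^k,
\]
each of size $N\triangleq q^n/2^k$. Let $\bar e_j$ denote the $j$th unit vector. For
$i\in K_j$, the set $Q_{\bar c}\cup Q_{\bar c\oplus\bar e_j}$ is a union of $i$-lines,
so it contains $N$ points of $S$. One of these two cells lies in $D$, and the other is
disjoint from $D$. It follows that they contain equally many points of
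$S\mathbin{\triangle}D$. Therefore every cell contains exactly $\delta_kN$ such points.

Given $\psi:\{0,1\}^{k-1}\to\mathbb R$, let $u$ be equal to
$\psi(c_1,\ldots,c_{k-1})$ on $S\cap Q_{\bar c}$. Pairing the cells along $\bar e_k$,
we get $\sum_Su^2=N\sum\psi^2$. Thus these functions $u$ form a space of dimension
$2^{k-1}$. An edge along which $u$ changes has a direction $i\in K_j$ with $j<k$ and
joins two cells $Q_{\bar c}$, $Q_{\bar c\oplus\bar e_j}$, so it has an end in
$S\setminus D$. Each value of $(c_1,\ldots,c_{k-1})$ is taken by $\delta_kN$ points of
$S\setminus D$, and each point has fewer than $t$ neighbours in a given direction. Hence
\begin{align*}
\sum_{\text{edges }\{\bar x,\bar y\}}(u(\bar x)-u(\bar y))^2
&\le t\,\delta_kN\sum_{j<k}|K_j|\sum_{\bar c\in\{0,1\}^{k-1}}
\big(\psi(\bar c)-\psi(\bar c\oplus\bar e_j)\big)^2\\
&\le4nt\,\delta_k\sum_Su^2 .
\end{align*}
The Courant--Fischer theorem completes the proof.

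(c) There are only $2^{n-1}-1$ bipartitions, so this follows from
Proposition~\ref{p:many}.
\end{proof}

For zero eigenvalues the theorem reads as follows. Part (a) is the result of
\cite{Kro}, which has not been used above.

\begin{corollary}\label{c:exact}
Let $S\subset\Sigma^n$ be a $t$-fold MDS code.\\
{\rm(a)} If $q=2t$ and $k$ is the largest number such that $S$ is a $k$-sum, then
$G(S)$ has exactly $2^{k-1}$ components.\\
{\rm(b)} If $q>2t$, $2\le k\le n$, and $G(S)$ has more than $2^{k-2}$ components, then
$\delta_k\le4(k-1)n(q-2t)/q$.
\end{corollary}
\begin{proof}
(a) There are at least $2^{k-1}$ components, trivially for $k=1$ and by
Theorem~\ref{th:main}(b) otherwise. If there were more, then $\eps_{2^{k-1}+1}=0$.
Theorem~\ref{th:main}(c) would give $k<n$, and Theorem~\ref{th:main}(a) would give
$\delta_{k+1}=0$, contrary to the choice of $k$. (b) is Theorem~\ref{th:main}(a) with
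$\lambda_{2^{k-2}+1}=0$.
\end{proof}

\section{Sparse cuts in $q/2$-fold MDS codes}\label{s:cut}

In this section $q=2t$. The components of $G(S)$ all have the same size \cite{Kro}, so
a single component with fewer than $|S|/2^{k-2}$ vertices forces $k$ summands.
This statement is stable as well.

\begin{theorem}\label{th:cut}
Let $S\subset\Sigma^n$ be a $t$-fold MDS code, $q=2t$, and $2\le k\le n$. For every
$X\subseteq S$,
\[
e(X)\ \ge\ \frac{t\,\delta_k}{4(k-1)}\,|X|\Big(1-\frac{2^{k-2}|X|}{|S|}\Big).
\]
\end{theorem}
\begin{proof}
Put $\alpha=|X|/q^n$ and $\gamma=2^{k-1}\alpha=2^{k-2}|X|/|S|$. We may assume
$0<\gamma<1$. Let $f$ be the sign function of $S$, and set
\[
u=\alpha^{-1/2}\chi_X,\qquad c_A=\E[f\,u_Au_{A^c}],\qquad b_A=\|u_A\|\,\|u_{A^c}\|.
\]
We apply Proposition~\ref{p:key} with $w=f$. By Proposition~\ref{p:lap}, we have
$\kappa=e(X)/(t|X|)$, and part (b) gives $\sum_Ac_A\ge1-2\kappa$.

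The function $P_A\triangleq\sum_{B\subseteq A}u_B$ is the average of $u$ over the
coordinates outside $A$, so it is nonnegative. Since $P_A$ and $P_{A^c}$ depend on
disjoint sets of variables, Proposition~\ref{p:key}(a) yields
\[
c_A=\E[f\,P_AP_{A^c}]\le\E[P_AP_{A^c}]=(\E u)^2=\alpha .
\]
Also, $c_A\le b_A$ for every $A$.

List the bipartitions in nonincreasing order of $\rho_A$, and let $\rho$ be the value
in place $2^{k-2}$. By Lemma~\ref{l:split}, $\delta_k\le2(k-1)(1-\rho)$. Let
$\mathcal A$ consist of $\emptyset$, $[n]$, and both sides of the first $2^{k-2}-1$
bipartitions, so that $|\mathcal A|=2^{k-1}$. For $A\notin\mathcal A$ we have
$c_A\le\rho b_A$. For $A\in\mathcal A$ the two bounds above give
$c_A\le\rho b_A+(1-\rho)\alpha$. Summing and using (\ref{eq:level}), we obtain
$1-2\kappa\le\rho+(1-\rho)\gamma$, that is, $(1-\rho)(1-\gamma)\le2\kappa$. Hence
$\delta_k(1-\gamma)\le4(k-1)\kappa$, as required.
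\end{proof}

Because distinct codes cannot be too close to each other, a sufficiently sparse cut
implies exact decomposability.

\begin{corollary}\label{c:gap}
Let $S\subset\Sigma^n$ be a $t$-fold MDS code, $q=2t$. If $\lambda_2<t^{1-n}/4$, then
$S$ is a $2$-sum. In particular, this holds if $S$ can be split into two equal
parts joined by fewer than $2^{n-5}t$ edges.
\end{corollary}
\begin{proof}
A nonzero balanced function is nonzero on at least two parallel hyperplanes, and
its restrictions to them are balanced. By induction it has at least $2^n$ nonzero
values (cf.\ \cite[Proposition~1]{PK}). The difference of the characteristic functions
of two $t$-fold MDS codes is balanced, so either $\delta_2=0$ or
$\delta_2\ge2^n/q^n=t^{-n}$. Theorem~\ref{th:main}(a) excludes the second case.
The last claim follows from (\ref{eq:cut}) and $|S|=2^{n-1}t^n$.
\end{proof}

\section{Sharpness of the bounds}\label{s:ex}

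In the examples the alphabet is a product of two sets, and a word is written as a pair
$(\bar x,\bar y)$. An \emph{$(i,j)$-rectangle} is a set of four words obtained by
allowing two values in each of the positions $i$, $j$ and fixing the other positions.
It is \emph{odd} if it contains an odd number of points of $S$.

\begin{proposition}\label{p:tools}
{\rm(a)} If $i$ and $j$ lie in different blocks of a $k$-sum $D$, then every odd
$(i,j)$-rectangle meets $S\mathbin{\triangle}D$.\\
{\rm(b)} Let $r\ge4$, and let $\psi:\Z_r\to\{\pm1\}$ be equal to $1$ exactly on
$dr$ consecutive residues. Then the function $\psi(x_1+\cdots+x_n)$ satisfies
$\rho_A\le\max\{|2d-1|,1/\sqrt2\}$ for every bipartition.
\end{proposition}
\begin{proof}
(a) By (\ref{eq:sum}), the rectangle contains an even number of points of $D$.

(b) Up to the order of the columns, the matrix is a circulant with uniformly repeated
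rows and columns. So its nonzero singular values are moduli of the normalized Fourier
coefficients of $\psi$. The coefficient at $0$ is $2d-1$. The coefficient at $r/2$, if
$r$ is even, has modulus at most $2/r$. The others come in conjugate pairs and so have
modulus at most $1/\sqrt2$.
\end{proof}

The first two examples use a standard construction, analogous to that of semilinear
MDS codes. For $\Sigma=\Z_t\times\Z_2$ and any $\varphi:\Z_t^n\to\Z_2$, the set
\[
S_\varphi\triangleq\{(\bar x,\bar y):y_1\oplus\cdots\oplus y_n=\varphi(\bar x)\}
\]
is a $t$-fold MDS code with $q=2t$.

\begin{example}[dependence on the eigenvalue]
Let $t\ge2$, $n\ge2$, and $S=S_\varphi$, where $\varphi(\bar x)=1$ only for
$\bar x=\bar0$. For any $i\ne j$ there are $2^n$ disjoint odd $(i,j)$-rectangles: fix
$\bar y$, let $x_i,x_j\in\{0,1\}$, and set the other $x_l$ to $0$. Hence
$\delta_2\ge t^{-n}$. The set $X$ of codewords with $y_1=0$ is half of $S$. The edges
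leaving $X$ lie on the $2^{n-1}$ lines of direction $1$ with $x_2=\cdots=x_n=0$, and
there are $t-1$ of them on each line. Thus $e(X)=2^{n-1}(t-1)$, and (\ref{eq:cut})
gives $\lambda_2<4t^{1-n}\le4t\,\delta_2$. So, for all $n\ge2$ and $t\ge2$,
Corollary~\ref{c:gap} and the case $k=2$ of Theorems~\ref{th:main}(a)
and~\ref{th:cut} are sharp to within a factor of $16$.
\end{example}

\begin{example}[dependence on the number of summands]
Given $k\ge2$, let $n=2^{k-2}+1$, $t=2n$, and $S=S_\varphi$, where
$\varphi(\bar x)=1$ if and only if $x_1=i$ and $x_i=0$ for some
$i\in\{2,\ldots,n\}$. For each such $i$, the conditions $x_1\in\{i,i+n\}$,
$x_i\in\{0,1\}$, with $\bar y$ and the other $x_l$ fixed, define $q^n/t^2$ odd
$(1,i)$-rectangles. All these rectangles are disjoint, also for different $i$.
A partition into $k$ blocks separates $1$ from at least $k-1$ indices, so
$\delta_k\ge(k-1)/t^2$.

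Consider the functions $u=c_1+\sum_{i\ge2}c_i(-1)^{y_i}$ on $S$. The last $n-1$
coordinates of a random codeword are independent and uniform, so
$\sum_Su^2=|S|\sum_ic_i^2$. Edges of direction $1$ do not change $u$. For $i\ge2$, the
edges that change $y_i$ lie on the $q^{n-1}/t$ lines of direction $i$ with $x_1=i$,
with $t-1$ on each line. There are fewer than $|S|/t$ of them, and each changes $u$ by
$\pm2c_i$. By the Courant--Fischer theorem, $\lambda_n\le4/t$. Therefore
$\delta_k\ge\frac14(k-1)\,\eps_{2^{k-2}+1}$, and Theorem~\ref{th:main}(a) is sharp to
within a factor of $16$ for every $k$.
\end{example}

\begin{example}[the factor $n$ in the converse]
Let $n$ be even, $K=\{1,\ldots,n/2\}$, $r\ge6n$, $\Sigma=\Z_4\times\Z_r$, and $t=2r$.
Define $\pm1$-valued functions $a$, $b$, $c$ by
\[
a=1\iff\sum_{i\in K}x_i\in\{0,1\},\qquad
b=1\iff\sum_{i\notin K}x_i\in\{0,1\},
\]
and $c=1\iff y_1+\cdots+y_n\ne0$. The function $f=abc$ is balanced, so it is the sign
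function of a $t$-fold MDS code $S$. Comparing $f$ with $ab$ gives $\delta_2\le1/r$.

On an $i$-line with $i\in K$, the function $b$ is constant, and the mean of $a$ over
the points of $S$ is $E_i(a(1+f))=(1-2/r)b$. For $i\notin K$ the roles of $a$ and $b$
are exchanged. Hence, on $S$,
\[
L(a+b)=\frac{nt}2\Big(a-\Big(1-\frac2r\Big)b\Big)+\frac{nt}2\Big(b-\Big(1-\frac2r\Big)a\Big)
=\frac{nt}r(a+b),
\]
and $nt/r$ is an eigenvalue. Every bipartition other than $\{K,K^c\}$ splits $K$ or
$K^c$. The matrix of $f$ is the Kronecker product of those of $a$, $b$, $c$, so for
such a bipartition $\rho_A\le1/\sqrt2$ by Proposition~\ref{p:tools}(b).
Proposition~\ref{p:many} now shows that $\lambda_3>t/6\ge nt/r$. Thus
$\lambda_2=nt/r\ge nt\,\delta_2$, and Theorem~\ref{th:main}(b) with $k=2$ is sharp to
within a factor of $4$.
\end{example}

\begin{example}[the additional term for $t<q/2$]\label{ex:box}
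Let $n\ge2$, let $p\in[\frac13,\frac12)$ be rational, and put $\eta=1-2p$ and
$\gamma=p/(1-p)\le e^{-\eta}$. Take finite sets $P\subset\Sigma_0$ with
$|P|=p|\Sigma_0|>0$. For $\bar x\in\Sigma_0^n$, let $j=j(\bar x)$ be the number of
coordinates outside $P$, and define
\[
d(\bar x)\triangleq p+(1-p)(-\gamma)^{j}\in[0,1].
\]
The mean of $d$ on every line is $p$. Choose $r\ge4$ such that all the numbers
$rd(\bar x)$ are integers. Over $\Sigma=\Sigma_0\times\Z_r$, the set
\[
S\triangleq\{(\bar x,\bar y):(y_1+\cdots+y_n)\bmod r<rd(\bar x)\}
\]
is a $t$-fold MDS code with $t=pq$. Since $d=1$ for $j=0$ and $d=0$ for $j=1$, the words
with $\bar x\in P^n$ form a component of $G(S)$. Its density is $p^n<p$, so $G(S)$ is
disconnected and $\eps_2=n\eta$.

For fixed $\bar x$, the sign function of a $2$-sum has the form
$g(\bar y_A)h(\bar y_{A^c})$. By Proposition~\ref{p:tools}(b), it differs from the sign
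function of $S$ on at least a $\min\{d,1-d,1/7\}$ fraction of the words $\bar y$.
For $j\ge1$ we have $\min\{d,1-d\}\ge p(1-\gamma^{j-1})$. Since $1-p>1/2$, at least a
quarter of the words $\bar x$ satisfy $j>n/2$, and for them $j-1\ge n/3$. Hence
\[
\delta_2\ \ge\ \frac14\min\Big\{\frac{1-e^{-n\eta/3}}3,\ \frac17\Big\}
\ \ge\ \frac1{48}\min\Big\{1,\ \frac{n(q-2t)}q\Big\}.
\]
\end{example}

\begin{remark}
We leave two questions open. First, the factor $k-1$ is necessary in
Theorem~\ref{th:main}(a), but we do not know whether it is necessary in
Theorem~\ref{th:cut}. Second, the component cut off in Example~\ref{ex:box} is
exponentially small. We do not know whether the factor $n$ in
Corollary~\ref{c:exact}(b), for $k=2$, can be dropped under the additional assumption
that no component contains more than two thirds of the code.
\end{remark}

\appendix
\section{On functions with almost separable arguments}

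Exact separability of arguments is characterized by a four-point identity
\cite[Lemma~A.1]{Kro}. Here we use an approximate form of that identity. Checking it
at random points and reading off the summands from a random base point are familiar
devices in the testing of direct sums and variable partitions; see \cite{BW,DG,WYZ}.

Let $f:\Sigma^n\to\{\pm1\}$ be arbitrary. Let $\bar x$ and $\bar y$ be independent
uniformly random words, and for $B\subseteq[n]$ put
$F_B\triangleq f(\bar x_B,\bar y_{B^c})$.

\begin{lemma}\label{l:rect}
Let $\{A,A^c\}$ be a bipartition, and let $B\subseteq A$ and $C\subseteq A^c$ be
nonempty. Then
$\Pr(F_\emptyset F_BF_CF_{B\cup C}=-1)\le2(1-\rho_A)$.
\end{lemma}
\begin{proof}
Let $\bar z$ be the part of $\bar y$ outside $B\cup C$. For fixed $\bar z$, let $M$ be
the normalized matrix of the restriction of $f$, with rows indexed by the coordinates
in $B$ and columns by those in $C$. Let $s(\bar z)$ be its largest singular value.
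The conditional mean of $F_\emptyset F_BF_CF_{B\cup C}$ is
$\operatorname{tr}\big((MM^{\mathsf T})^2\big)\ge s(\bar z)^4$.

Take $g(\bar x_A)$ and $h(\bar x_{A^c})$ of norm $1$ with $\E[fgh]=\rho_A$, and let
$g_{\bar z}$, $h_{\bar z}$ be their restrictions. The norms $\|g_{\bar z}\|$ and
$\|h_{\bar z}\|$ depend on disjoint parts of $\bar z$, so
$\E\big[\|g_{\bar z}\|^2\|h_{\bar z}\|^2\big]=1$. By the Cauchy--Schwarz inequality,
\[
\rho_A\le\E\big[s(\bar z)\,\|g_{\bar z}\|\,\|h_{\bar z}\|\big]
\le(\E s^2)^{1/2}\le(\E s^4)^{1/4}.
\]
So the probability in question is at most $(1-\rho_A^4)/2\le2(1-\rho_A)$.
\end{proof}

\begin{lemma}\label{l:split}
Let $2\le k\le n$, and suppose that $\rho_A\ge\rho$ for at least $2^{k-2}$
bipartitions. Then there are a partition of $[n]$ into nonempty blocks
$K_1,\ldots,K_k$ and a word $\bar y$ such that
\[
f(\bar x)=f(\bar y)^{k-1}\prod_{j=1}^kf(\bar x_{K_j},\bar y_{K_j^c})
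\]
for all but at most a $2(k-1)(1-\rho)$ fraction of the words $\bar x$.
\end{lemma}
\begin{proof}
To a partition $\mathcal K$ of $[n]$ assign the random variable
$\Phi_{\mathcal K}=F_\emptyset^{|\mathcal K|-1}\prod_{K\in\mathcal K}F_K$. We start
with the one-block partition, for which $\Phi_{\mathcal K}=f(\bar x)$. If $\mathcal K$
has $j<k$ blocks, then only $2^{j-1}-1<2^{k-2}$ bipartitions leave all its blocks
unsplit. So some bipartition with $\rho_A\ge\rho$ splits a block $K$ into nonempty sets
$B=K\cap A$ and $C=K\cap A^c$. Replacing $K$ by $B$ and $C$ multiplies
$\Phi_{\mathcal K}$ by $F_\emptyset F_BF_CF_K$. By Lemma~\ref{l:rect}, this changes its
value with probability at most $2(1-\rho)$. After $k-1$ steps we have $k$ blocks and
$\Pr(\Phi_{\mathcal K}\ne f(\bar x))\le2(k-1)(1-\rho)$. The same bound then holds for
some fixed $\bar y$.
\end{proof}

\end{document}
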